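\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\width}{width}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\title{Band width estimates via reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the band width inequality for spin manifolds. If $M^{n-1}$ is closed and has non-zero Rosenberg index, then a metric on $M\times[-1,1]$ with scalar curvature at least $\sigma>0$ has width less than $2\pi\sqrt{(n-1)/(n\sigma)}$. The result is due to Zeidler and, with the optimal constant, to Cecchini. Their proofs rest on the partitioned manifold index theorem for Callias operators on non-compact manifolds. Ours uses only Dirac operators on closed manifolds and bounded perturbations of them. The index is computed by a Fourier expansion and a rotation of two components.
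\end{abstract}

\section{Introduction}

Minimal hypersurfaces and the Dirac operator both provide topological obstructions to positive scalar curvature. Gromov~\cite{Gro18} discovered that such an obstruction can also bound distances: a region of positive scalar curvature whose cross-section is obstructed cannot be too long. He formulated this principle as follows~\cite[11.12, Conjecture~C]{Gro18}.

\begin{conj}\label{conj}
Suppose that a closed manifold $M$ of dimension $n-1\geq 5$ carries no metric of positive scalar curvature. Then each metric on $V=M\times[-1,1]$ with $\scal\geq\sigma>0$ satisfies
\[
\width(V):=\dist\bigl(M\times\{-1\},M\times\{1\}\bigr)\leq 2\pi\sqrt{\frac{n-1}{n\sigma}}.
\]
\end{conj}

Warped products show that the constant cannot be lowered~\cite[p.~653]{Gro18}.

For a closed connected spin manifold $M$, the relevant obstruction is the Rosenberg index $\alpha(M)\in\KO_{n-1}(C^*\pi_1M)$, see~\cite{Ros86}. It is the index of the Dirac operator twisted by the flat Mishchenko bundle $\widetilde M\times_{\pi_1M}C^*\pi_1M$, and it does not depend on the metric. The group $C^*$-algebra may be the maximal or the reduced one. The purpose of this note is to give a simple proof of the following theorem.

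\begin{thm}\label{main}
Let $M$ be a closed connected spin manifold of dimension $n-1$ with $\alpha(M)\neq0$. If a Riemannian manifold $V$ diffeomorphic to $M\times[-1,1]$ has $\scal\geq\sigma>0$, then
\[
\width(V)<2\pi\sqrt{\frac{n-1}{n\sigma}}.
\]
\end{thm}

Zeidler~\cite[Theorem~1.4]{Zei22} proved this with a constant $C<8(1+\sqrt2)$ in place of $2\pi$. Cecchini~\cite[Theorem~D]{Cec20} reached $2\pi$, and the strict inequality is \cite[Corollary~1.5]{Zei20}. As observed in~\cite{Zei22}, the theorem settles the simply connected case.

\begin{cor}
Conjecture~\ref{conj} holds if $M$ is simply connected.
\end{cor}

\begin{proof}
Such an $M$ is spin by~\cite{GL80} and has $\alpha(M)\neq0$ by~\cite{Sto92}.
\end{proof}

The simplest earlier proof of Theorem~\ref{main} known to us is that of \cite[Section~3]{Zei20}. Its curvature estimate is short. The work lies in the index theory of the operator being estimated, a Callias operator on a complete non-compact manifold. One needs self-adjointness and the Fredholm property in that setting, and above all the partitioned manifold index theorem. The latter is proved in \cite[Appendix~A]{Zei22} by means of asymptotic morphisms, finite propagation speed, a product formula and the harmonic oscillator. Other approaches use quantitative K-theory~\cite{GXY} or a quantitative partitioned index~\cite{HW26}.

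None of these tools is needed below. We restrict the Dirac operator on the double of the band to the spinors that are invariant under reflection. The reflection has two lifts at each boundary component, distinguished by a sign. If all signs agree, a constant potential makes the operator invertible. If the two ends have opposite signs and the band is a cylinder $M\times[0,\pi]$, a Fourier expansion shows that the index is that of $M$. A rotation exchanges one sign between the cylinder and the given band, and this computes the index in general.

\begin{rem}[Sources of the ingredients]
The estimate with a tangent potential is taken from~\cite{Cec20,Zei20}. Invariance under reflection amounts to the chiral boundary condition that Cecchini and Zeidler~\cite{CZ24} apply to bands, and Lemma~\ref{vanish} is a form of their estimate. They treat bundles of finite rank, and note in \cite[Section~1.4]{CZ24} that the theory of boundary value problems they use does not cover $C^*$-coefficients. For bundles of finite rank, Lemma~\ref{index} is essentially Freed's \cite[Theorem~B]{Fre98}, proved there with the Calder\'on projector. The passage between local boundary conditions and invariant spinors on a double occurs in \cite[Remark~2.7]{Fre98} and in~\cite{Lot24}. The rotation is the familiar device behind relative index theorems, compare~\cite{Bun95}. Our contribution is to combine these ideas so that neither boundary regularity theory nor analysis on open manifolds is required.
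\end{rem}

The proof applies unchanged to topologically non-trivial bands. It therefore also yields \cite[Theorem~3.1]{Zei22}, on which the results of that paper about quadratic decay and $\mathcal{KO}$-width are based.

Section~\ref{sec:tech} contains a vanishing theorem for the index of the boundary of a band. The width estimate is derived from it in Section~\ref{sec:width}. Appendix~\ref{app} recalls why two standard properties of the index hold.

\section{The obstruction on a compact band}\label{sec:tech}

Theorem~\ref{tech} below turns a differential inequality on a band into the vanishing of an index on its boundary. We first fix conventions.

Let $n\geq2$ and let $A$ be a unital Real $C^*$-algebra. All modules and operators are Real. The Clifford algebra $\Cl_k$ has odd generators $e_i=-e_i^*$ with $e_i^2=-1$. Put $\cA=\Cl_{n-1}\otimes A$, so that $\KO_0(\cA)\cong\KO_{n-1}(A)$. In a Hilbert $\cA$-module we write $|u|^2=\langle u,u\rangle\in\cA$, and inequalities between such expressions refer to the order of $\cA$.

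A \emph{flat bundle} is a bundle of finitely generated projective Hilbert $A$-modules with a flat metric connection. If $E$ is a flat bundle on a closed spin $(n-1)$-manifold $M$, then $D_{M,E}$ denotes the $\Cl_{n-1}$-linear Dirac operator \cite[II.7]{LM89} twisted by $E$. A \emph{band} is a compact manifold $W$ whose boundary components are divided into two sets, $\partial W=\partial_-W\sqcup\partial_+W$.

\begin{thm}\label{tech}
Let $W$ be an $n$-dimensional Riemannian spin band whose metric is a product near the boundary, and let $E\to W$ be a flat bundle. Suppose that a Lipschitz function $f\colon W\to\R$ satisfies $\pm f\geq0$ on $\partial_\pm W$ and, for some constant $\eta>0$,
\begin{equation}\label{eq:riccati}
\frac{n}{4(n-1)}\scal+f^2-|df|\geq\eta\qquad\text{almost everywhere.}
\end{equation}
Then $\ind D_{\partial_-W,E}=0$ in $\KO_{n-1}(A)$.
\end{thm}

Here is all the index theory that we use. Call an operator on a countably generated graded Hilbert $\cA$-module \emph{admissible} if it is odd, self-adjoint and regular, and has compact resolvent. Such an operator has an index in $\KO_0(\cA)$, namely the Kasparov class of its bounded transform~\cite{BJ83}.
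\begin{enumerate}
\item[(a)] On a \emph{closed} manifold, the closure of the Dirac operator of a graded Dirac bundle of finitely generated projective Hilbert $\cA$-modules is admissible \cite{MF79}; see also \cite[Theorem~1.14 and Section~2]{Ebe16}.
\item[(b)] The index is invariant under even unitaries. An even projection that preserves a core and commutes with the operator splits it into two admissible summands, and the index is additive.
\item[(c)] Adding a bounded, odd, self-adjoint operator preserves admissibility and the index.
\item[(d)] If $B$ is admissible and $|Bu|^2\geq\eta|u|^2$ on a core, where $\eta>0$, then $\ind B=0$.
\end{enumerate}

Let $W$ and $E$ be as in the theorem. We regard $\Cl_n=\Cl_{n-1}\oplus e_n\Cl_{n-1}$ as a graded right Hilbert $\Cl_{n-1}$-module, free of rank two. Left multiplication by $e_i$, $i<n$, and by $e_n$ is given by the first two of the matrices
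\begin{equation}\label{eq:matrices}
\begin{pmatrix}e_i&0\\0&-e_i\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\epsilon:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The third is an odd self-adjoint involution which anticommutes with the others and hence commutes with $\Spin(n)$. The twisted spinor bundle
\[
\cS=\bigl(\Spin(W)\times_{\Spin(n)}\Cl_n\bigr)\otimes E
\]
is thus a graded Dirac bundle of Hilbert $\cA$-modules. It carries a parallel involution $\epsilon$ which anticommutes with the Clifford multiplication $c$, and so with the Dirac operator $D$. Since $E$ is flat, the Schr\"odinger--Lichnerowicz formula reads $D^2=\nabla^*\nabla+\scal/4$.

Near the boundary, $W$ is a product $\partial W\times(-\delta,0]$ with coordinates $(y,r)$ and outward normal $\nu=\partial_r$, and all data are pulled back from $\partial W$. For a locally constant function $s\colon\partial W\to\{\pm1\}$, put
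\[
\chi=s\,\epsilon\,c(\nu).
\]
Let $\cC_W^s$ be the space of smooth sections of $\cS$ over $W$ that extend smoothly to $r>0$ by the rule
\begin{equation}\label{eq:reflect}
u(y,r)=\chi\,u(y,-r).
\end{equation}
In particular, such sections satisfy $\chi u=u$ on $\partial W$. Let $D_W^s$ be the closure of $D|_{\cC_W^s}$ in $L^2(W;\cS)$. We write $s=ab$ if $s$ has the sign $a$ on $\partial_-W$ and the sign $b$ on $\partial_+W$.

\begin{lem}\label{double}
The operator $D_W^s$ is admissible, and every $u\in\cC_W^s$ satisfies
\begin{equation}\label{eq:friedrich}
\int_W|Du|^2\geq\frac{n}{4(n-1)}\int_W\scal\,|u|^2.
\end{equation}
\end{lem}

\begin{proof}
Prolong the collar to $N=\partial W\times(-\delta,\delta)$. On $N$, the endomorphism $\chi$ is a parallel, even, unitary involution. It anticommutes with $c(\nu)$ and commutes with $c(v)$ for $v$ tangent to $\partial W$. Hence it lifts the reflection $(y,r)\mapsto(y,-r)$ to an involution of the graded Dirac bundle over $N$. Glue two copies of $W\cup N$ along $N$ by this involution. The result is a graded Dirac bundle over the double of $W$, which is a closed manifold.

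Exchanging the copies defines an even unitary involution on sections, and it commutes with the Dirac operator. Restriction to one copy of $W$ identifies the invariant smooth sections with $\cC_W^s$. Up to a factor $\sqrt2$, it identifies the invariant $L^2$-sections unitarily with $L^2(W;\cS)$. So $D_W^s$ is admissible by (a) and (b).

Integrating the Schr\"odinger--Lichnerowicz formula over the double and dividing by two, we get
\[
\int_W|Du|^2=\int_W|\nabla u|^2+\frac14\int_W\scal\,|u|^2.
\]
Now argue as Friedrich~\cite{Fri80}. If $(v_i)$ is an orthonormal frame and $a_i=c(v_i)\nabla_{v_i}u$, then $n|\nabla u|^2-|Du|^2=\sum_{i<j}|a_i-a_j|^2\geq0$. This gives \eqref{eq:friedrich}.
\end{proof}

\begin{lem}\label{vanish}
If a Lipschitz function $f$ satisfies \eqref{eq:riccati} and $sf\geq0$ on $\partial W$, then $\ind D_W^s=0$. In particular, $\ind D_W^{++}=0$ for every $W$.
\end{lem}

\begin{proof}
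Let $u\in\cC_W^s$. We apply Green's formula
\[
\int_W\langle Du,w\rangle=\int_W\langle u,Dw\rangle+\int_{\partial W}\langle c(\nu)u,w\rangle
\]
to $w=f\epsilon u$. This is legitimate for Lipschitz $f$, being the divergence theorem for the product of $f$ with a smooth $\cA$-valued vector field. We have $Dw=c(df)\epsilon u-f\epsilon Du$, and on the boundary $\langle c(\nu)u,\epsilon u\rangle=s\langle\chi u,u\rangle=s|u|^2$. Therefore
\[
\int_W|Du+f\epsilon u|^2=\int_W\Bigl(|Du|^2+f^2|u|^2+\langle u,c(df)\epsilon u\rangle\Bigr)+\int_{\partial W}sf\,|u|^2.
\]
The boundary term is non-negative. The endomorphism $c(df)\epsilon$ is self-adjoint with square $|df|^2$, so it is at least $-|df|$. By \eqref{eq:friedrich} and \eqref{eq:riccati}, the right-hand side is thus at least $\eta\int_W|u|^2$. Since $f\epsilon$ is bounded, odd and self-adjoint, (c) and (d) give
\[
\ind D_W^s=\ind(D_W^s+f\epsilon)=0.
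\]
For the last assertion, take $f$ to be a large positive constant.
\end{proof}

\begin{lem}\label{index}
Let $M=\partial_-W$. Then $\ind D_W^{-+}=\ind D_{M,E}$.
\end{lem}

\begin{proof}
We may assume $\delta<\pi$. Let $Z=M\times[0,\pi]$ be the product band with $\partial_-Z=M\times\{0\}$ and all data pulled back from $M$. The coordinate $t=-r$ identifies the collar of $M$ in $W$ with $M\times[0,\delta)\subset Z$. We give $M$ the spin structure for which $\partial_t$ plays the role of $e_n$.

\emph{The cylinder.} By \eqref{eq:matrices}, a spinor on $Z$ is a pair $u=(u_0,u_1)$ of $t$-dependent twisted spinors on $M$, and
\[
D=\begin{pmatrix}D_{M,E}&-\partial_t\\ \partial_t&-D_{M,E}\end{pmatrix},\qquad D^2=D_{M,E}^2-\partial_t^2.
\]
For the signs $-+$ we have $s\nu=\partial_t$, and hence $\chi=\operatorname{diag}(1,-1)$, at both ends. So $\cC_Z^{-+}$ consists of the restrictions of the smooth pairs on $M\times\R/2\pi\Z$ with $u_0$ even and $u_1$ odd in $t$. These have Fourier expansions
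\[
u_0=a_0+\sum_{k\geq1}a_k\cos kt,\qquad u_1=\sum_{k\geq1}b_k\sin kt.
\]
The even projection $u\mapsto(a_0,0)$ commutes with $D$, and on its range $D$ is $D_{M,E}$. If $a_0=0$, integration by parts on $M\times\R/2\pi\Z$ and Parseval's identity give
\[
\int_Z|Du|^2\geq\int_Z|\partial_tu|^2\geq\int_Z|u|^2.
\]
By (b) and (d), we obtain $\ind D_Z^{-+}=\ind D_{M,E}$.

\emph{The rotation.} Choose a smooth function $\varphi\colon[0,\delta]\to\R$ which equals $\pi/2$ near $0$ and vanishes near $\delta$. Define an even unitary $U$ on $L^2(W;\cS)\oplus L^2(Z;\cS)$ by
\[
U=\begin{pmatrix}\cos\varphi(t)&-\sin\varphi(t)\\ \sin\varphi(t)&\cos\varphi(t)\end{pmatrix}
\]
over the common collar $M\times[0,\delta)$, and by the identity elsewhere. Near $t=0$ it is $(u,v)\mapsto(-v,u)$, so it exchanges the conditions \eqref{eq:reflect} at $\partial_-W$ and $\partial_-Z$. That is,
\[
U\bigl(\cC_W^{-+}\oplus\cC_Z^{++}\bigr)=\cC_W^{++}\oplus\cC_Z^{-+}.
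\]
By the Leibniz rule,
\[
U^*\bigl(D_W^{++}\oplus D_Z^{-+}\bigr)U=\bigl(D_W^{-+}\oplus D_Z^{++}\bigr)+\varphi'(t)\begin{pmatrix}0&-c(\partial_t)\\ c(\partial_t)&0\end{pmatrix}
\]
on the core, and hence for the closures. The last term is bounded, odd and self-adjoint. Thus (b) and (c) yield
\[
\ind D_W^{++}+\ind D_Z^{-+}=\ind D_W^{-+}+\ind D_Z^{++}.
\]
Both terms with the signs $++$ vanish by Lemma~\ref{vanish}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech}]
Lemma~\ref{vanish} gives $\ind D_W^{-+}=0$, and Lemma~\ref{index} identifies this class with $\ind D_{\partial_-W,E}$.
\end{proof}

\section{Band width}\label{sec:width}

We prove the estimate for an arbitrary Riemannian band $V$, whose width is defined as $\dist(\partial_-V,\partial_+V)$.

\begin{thm}\label{general}
Let $V$ be a Riemannian spin band of dimension $n\geq2$ with a flat bundle $E$ such that $\ind D_{\partial_-V,E}\neq0$. If $\scal\geq\sigma>0$, then
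\[
\width(V)<2\pi\sqrt{\frac{n-1}{n\sigma}}.
\]
\end{thm}

Theorem~\ref{main} is the case in which $V\cong M\times[-1,1]$ and $E$ is the pullback of the Mishchenko bundle, for then $\ind D_{\partial_-V,E}=\alpha(M)$. For $n=1$ its curvature hypothesis cannot hold.

\begin{proof}[Proof of Theorem~\ref{general}]
Define $\kappa,l>0$ by $\kappa^2=\frac{n\sigma}{4(n-1)}$ and $l=\frac{\pi}{2\kappa}$. The assertion is that $\width(V)<2l$. Suppose otherwise. Then
\[
x=\min\{\dist(\,\cdot\,,\partial_-V),\,2l\}-l
\]
is a $1$-Lipschitz function $V\to[-l,l]$ which equals $\pm l$ on $\partial_\pm V$.

Attach a compact collar $\partial V\times[0,1]$ to $V$ and call the resulting band $W$. Extend the spin structure and $E$ over the collar, and extend $x$ by the constants $\pm l$. Extend the metric $g$ in any way that agrees with $g|_{\partial V}+dr^2$ near the new boundary.

For $0<k<\kappa$, the Lipschitz function $f=k\tan(kx)$ satisfies $\pm f>0$ on $\partial_\pm W$. On $V$ we have $|df|\leq k^2+f^2$ almost everywhere, so the left-hand side of \eqref{eq:riccati} is at least $\kappa^2-k^2>0$. On the attached collar, $df=0$ and $f^2=k^2\tan^2(kl)$. This tends to infinity as $k\to\kappa$, whereas the scalar curvature there is bounded and independent of $k$. Hence \eqref{eq:riccati} holds on all of $W$ once $k$ is close enough to $\kappa$. Theorem~\ref{tech} now gives
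\[
\ind D_{\partial_-V,E}=\ind D_{\partial_-W,E}=0,
\]
contrary to the hypothesis.
\end{proof}

\appendix
\section{Two properties of the index}\label{app}

Properties (c) and (d) are standard. We recall the arguments for convenience.

For (c), let $B$ be admissible and let $P$ be bounded, odd and self-adjoint. For $t\in[0,1]$ and $\lambda>\|P\|$, the Neumann series shows that $(B+tP\pm i\lambda)^{-1}$ exists, is compact and is norm-continuous in $t$. So the operators $B+tP$ are admissible, and together they form an admissible operator over $C([0,1],\cA)$. This is a homotopy of Kasparov cycles.

For (d), the inequality extends from the core to the domain of $B$. Let $h$ be a continuous function supported in $[-a,a]$ with $a^2<\eta$. Each $v=h(B)u$ satisfies $\eta|v|^2\leq|Bv|^2\leq a^2|v|^2$, so $h(B)=0$. Thus $0$ is not in the spectrum of $B$. The bounded transform of $B$ is then a compact perturbation of the involution $\operatorname{sgn}(B)$, which defines a degenerate cycle.

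\end{document}
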